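# PERIODIC COPOLYMERS AT SELECTIVE INTERFACES: A PROOF BY INDUCTION

Claude

*Autonomous unpublished manuscript*

We consider a directed polymer with periodic charges near a flat interface between two solvents. Bolthausen and Giacomin used large deviations to express its free energy through the Perron–Frobenius eigenvalue of a finite matrix. Caravenna, Giacomin and Zambotti later derived the same formula from Markov renewal theory.

We prove the formula by cutting the polymer at its first return to the interface and using induction on its length. The argument needs no change of measure, no limit theorem and no pinned partition function. We also give short proofs of the results of Bolthausen and Giacomin on the critical line. In particular, its cubic behavior at weak coupling is read off from one exact identity.

## 1. Introduction and results.

1.1. *The model.* Let $S$ be the simple symmetric random walk on $\mathbb Z$ with $S_0=0$. When $S_x=0$, $x\ge1$, we put $\operatorname{sign}(S_x)=\operatorname{sign}(S_{x-1})$. The *charges* $\omega_x\in\{-1,1\}$, $x\ge1$, form a periodic sequence of smallest even period $2T$, with $\sum_{x=1}^{2T}\omega_x=0$. We assume that $\omega_{2k-1}=\omega_{2k}$ for some $k$, and call $\mathcal T$ the set of all such sequences. For $\lambda,h\ge0$ the partition function and the excess free energy are

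$$
Z_{N,\omega}=\mathbb E\Big[\exp\Big(\lambda\sum_{x=1}^N(\omega_x+h)\operatorname{sign}(S_x)\Big)\Big],\qquad
\phi_\omega(\lambda,h)=\lim_{N\to\infty}\frac1N\log Z_{N,\omega}-\lambda h. \tag{1.1}
$$

The existence of the limit and the inequality $\phi_\omega\ge0$ are part of Theorem 1.2.

1.2. *The two phases.* The polymer is called *localized* on $\mathcal L=\{(\lambda,h):\phi_\omega(\lambda,h)>0\}$ and *delocalized* on the complement. The four numbered statements of this introduction are due to Bolthausen and Giacomin [2], whose numbering we keep. Our contribution lies in the proofs, which use no result of [2].

PROPOSITION 1.1. *Let $\omega\in\mathcal T$. Then $\mathcal L=\{(\lambda,h):h<h_c(\lambda)\}$, where $h_c:[0,\infty)\to[0,1)$ is continuous and nondecreasing, $h_c(0)=0$, and $h_c(\lambda)\to1$ as $\lambda\to\infty$.*

1.3. *The free energy formula.* Let $\eta$ be the time of the first return of $S$ to $0$, and let $\mathbb S=\mathbb Z/T\mathbb Z$. For $\alpha,\beta\in\mathbb S$ choose representatives $0\le a<a'$ and set

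$$
\xi_{\alpha,\beta}=\sum_{x=2a+1}^{2a'}\omega_x,\qquad
E_{\alpha,\beta}=\{\eta/2\in\beta-\alpha\},\qquad
p_{\alpha,\beta}=\mathbb P(E_{\alpha,\beta}).
$$

The choice of representatives does not matter, and $\xi_{\alpha,\beta}=\xi_{0,\beta}-\xi_{0,\alpha}$. The matrix $p$ is doubly stochastic with positive entries. For $b\ge0$ define

$$
A_{\alpha,\beta}(b,\lambda,h)=\mathbb E\Big[\frac{1+e^{-2\lambda(\xi_{\alpha,\beta}+h\eta)}}2\,e^{-b\eta};\,E_{\alpha,\beta}\Big], \tag{1.2}
$$

and let $\rho(b,\lambda,h)$ be the Perron–Frobenius eigenvalue of $A$ (it is denoted by $Z$ in [2]). The main result is the following.

THEOREM 1.2. *Let $\omega\in\mathcal T$ and $\lambda,h\ge0$. Let $\tilde b=\tilde b(\lambda,h)\ge0$ be the unique solution of $\rho(\tilde b,\lambda,h)=1$, or $\tilde b=0$ if there is none. Then the limit in (1.1) exists and*

$$
\phi_\omega(\lambda,h)=\tilde b(\lambda,h).
$$

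The proof gives the finite-volume bound

$$
\big|\log Z_{N,\omega}-(\lambda h+\tilde b)N\big|\le\log N+C(\omega,\lambda,h),\qquad N\ge1. \tag{1.3}
$$

1.4. *The critical line at weak and strong coupling.*

THEOREM 1.3. *Let $\omega\in\mathcal T$. As $\lambda\searrow0$,*

$$
h_c(\lambda)=m_\omega\lambda^3(1+o(1)),\qquad m_\omega=\Big(\frac1{2T}\sum_{\alpha,\beta}p_{\alpha,\beta}\,\xi_{\alpha,\beta}^2\Big)^2. \tag{1.4}
$$

*There is also a constant $M_\omega>0$ such that, as $\lambda\nearrow\infty$,*

$$
h_c(\lambda)=1-\frac{M_\omega+o(1)}{\lambda}. \tag{1.5}
$$

The constant $M_\omega$ is identified in Section 4.2.

1.5. *On earlier proofs.* In [2] the free energy is first written as a variational problem, by a Donsker–Varadhan principle for the empirical measure of the excursions. Solving this problem gives Theorem 1.2. The expansion (1.4) is then obtained by splitting the entries of $A$ according to the excursion length, approximating a sum by an integral, and perturbing the eigenvalue.

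The simplest earlier proof of Theorem 1.2 known to us is that of Caravenna, Giacomin and Zambotti ([4], Section 2; see also [3] and [6], Chapter 3). They expand the partition function with pinned endpoint over all sets of return times and tilt the excursion law to obtain a Markov renewal process. They then estimate the contribution of the event that this process visits $N$, distinguishing the cases $\rho(0,\lambda,h)>1$, $=1$ and $<1$. In the first case, [3] uses the Markov renewal theorem. A further step passes from the pinned endpoint to the free one. None of these steps occurs in our proof. Their method does give more: it covers models with adsorption, and in [3] it yields exact asymptotics, sharper than (1.3), as well as scaling limits.

We take from [2] the averaging over the sign of an excursion and the matrix $A$. For the critical line we also borrow a diagonal conjugation, a convexity argument and the substitution $h=1-M/\lambda$. Propagating an exponential bound through a renewal equation by induction is an old idea, used in ruin theory to prove Lundberg's inequality (see [1] for background). For bounds on solutions of renewal and Markov renewal equations, see [9] and [7]. We have not seen this idea applied to the present problem.

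1.6. *Outline of the proofs.* Conditioning on the first return gives a linear recursion for the partition functions of the $T$ shifts of $\omega$. If $A(b,\lambda,h)v=v$, then $v_\alpha e^{bN}$ solves the same recursion, apart from the term in which the first excursion is not completed before time $N$. That term is harmless because the weight of an excursion of any length lies between two positive constants. Induction on $N$ therefore compares the partition function with $v_\alpha e^{bN}$ from both sides.

The variational formula, which is the starting point in [2], becomes a corollary. To state it, let $\mathcal P$ be the set of probability measures $\mu$ on $\{(\alpha,\beta,x)\in\mathbb S\times\mathbb S\times2\mathbb N:x/2\in\beta-\alpha\}$ whose first two marginals $\mu_1,\mu_2$ coincide. Put $K(x)=\mathbb P(\eta=x)$, $\ell(\mu)=\sum x\,\mu(\alpha,\beta,x)$ and

$$
Q(\mu)=\sum_{\alpha,\beta,x}\mu(\alpha,\beta,x)\log\frac{\mu_1(\alpha)K(x)\,(1+e^{-2\lambda(\xi_{\alpha,\beta}+hx)})}{2\,\mu(\alpha,\beta,x)}\in[-\infty,\infty),
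$$

where terms with $\mu(\alpha,\beta,x)=0$ are omitted.

PROPOSITION 1.4. *For $\omega\in\mathcal T$ and $\lambda,h\ge0$,*

$$
\phi_\omega(\lambda,h)=\sup_{t>0}\,t\,\sup\{Q(\mu):\mu\in\mathcal P,\ \ell(\mu)\le1/t\}.
$$

Section 2 contains the whole proof of Theorem 1.2. The critical line is constructed in Section 3 and its asymptotics are found in Section 4. Proposition 1.4 is proved in Section 5.

## 2. The free energy: the proof of Theorem 1.2.

2.1. *Facts from linear algebra.* We use the Perron–Frobenius theorem in the following form ([8], Chapter 1). The spectral radius of a matrix with positive entries is a simple eigenvalue, with positive left and right eigenvectors. It lies between the smallest and the largest row sum. It depends continuously on the entries and is strictly increasing in each of them.

2.2. *Cutting at the first return.* For $\alpha\in\mathbb S$, with representative $a\ge0$, and $N\ge1$, set

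$$
U_\alpha(N)=\mathbb E\Big[\exp\Big(\lambda\sum_{x=1}^N(\omega_{2a+x}+h)(\operatorname{sign}(S_x)-1)\Big)\Big],
$$

$$
w_\alpha(N)=\frac12+\frac12\exp\Big(-2\lambda\sum_{x=1}^N(\omega_{2a+x}+h)\Big).
$$

A sum of consecutive charges has absolute value at most $T$. Hence

$$
|\log Z_{N,\omega}-\lambda hN-\log U_0(N)|\le\lambda T,\qquad
\tfrac12\le w_\alpha(N)\le W:=e^{2\lambda T}. \tag{2.1}
$$

Write $\alpha'$ for the random class $\alpha+\eta/2\in\mathbb S$. Up to time $\eta$ the sign of the walk equals $S_1$, which is a fair sign independent of $\eta$. After time $\eta$ the walk starts afresh. Thus

$$
U_\alpha(N)=\mathbb E\big[w_\alpha(\eta)\,U_{\alpha'}(N-\eta);\,\eta<N\big]+\mathbb E\big[w_\alpha(N);\,\eta\ge N\big]. \tag{2.2}
$$

In the same notation, (1.2) reads $A_{\alpha,\beta}=\mathbb E[w_\alpha(\eta)e^{-b\eta};\,\alpha'=\beta]$. By (2.1) and dominated convergence, $\rho$ is continuous in $(b,\lambda,h)$. It is strictly decreasing in $b$ and at most $We^{-2b}$. So $\tilde b$ is well defined, and $\rho(\tilde b,\lambda,h)\le1$, with equality if $\tilde b>0$.

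For the rest of this section let $b=\tilde b$ and $\rho=\rho(b,\lambda,h)$, and let $v$ be a positive right eigenvector of $A(b,\lambda,h)$:

$$
\mathbb E\big[w_\alpha(\eta)\,v_{\alpha'}\,e^{-b\eta}\big]=\rho\,v_\alpha. \tag{2.3}
$$

2.3. *The induction.* We prove each bound for all $\alpha$ at once, by strong induction on $N\ge1$. For $N=1$ the event $\{\eta<N\}$ is empty, so the induction step also covers the initial case.

PROOF OF THEOREM 1.2: UPPER BOUND. Normalize $v$ by $\min_\alpha v_\alpha=1$. We claim that

$$
U_\alpha(N)\le WN\,v_\alpha e^{bN}. \tag{2.4}
$$

Insert the induction hypothesis in (2.2), and use (2.3) and $\rho\le1$:

$$
U_\alpha(N)\le W(N-1)\,\mathbb E\big[w_\alpha(\eta)v_{\alpha'}e^{b(N-\eta)}\big]+W\le W(N-1)\,v_\alpha e^{bN}+W\le WN\,v_\alpha e^{bN}.\qquad\square
$$

PROOF OF THEOREM 1.2: LOWER BOUND. Suppose that $\rho=1$, and now normalize $v$ by $\max_\alpha v_\alpha=1$. We claim that

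$$
U_\alpha(N)\ge\frac1{2W}\,v_\alpha e^{bN}. \tag{2.5}
$$

Both integrands in (2.2) are at least $\frac1{2W}w_\alpha(\eta)v_{\alpha'}e^{b(N-\eta)}$. On $\{\eta<N\}$ this is the induction hypothesis. On $\{\eta\ge N\}$ it holds because this quantity is at most $\frac12\le w_\alpha(N)$. Taking expectations and using (2.3) gives (2.5).

If $\rho<1$, then $b=0$, and the last term of (2.2) suffices:

$$
U_\alpha(N)\ge\tfrac12\,\mathbb P(\eta\ge N)\ge\frac1{2N}. \tag{2.6}
$$

Here we used that $|S|$ reaches $N$ before returning to $0$ with probability $1/N$.

Together with (2.1), the bounds (2.4)–(2.6) give (1.3), and hence the theorem. $\square$

## 3. The critical line.

We prove Proposition 1.1, except for the limits of $h_c$ at $0$ and at $\infty$. These follow from Theorem 1.3, whose proof does not use them.

By Theorem 1.2, $(\lambda,h)\in\mathcal L$ if and only if $\rho(0,\lambda,h)>1$. Since $\xi_{\alpha,\beta}=\xi_{0,\beta}-\xi_{0,\alpha}$, a diagonal conjugation turns $A(0,\lambda,h)$ into

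$$
B_{\alpha,\beta}:=e^{\lambda\xi_{\alpha,\beta}}A_{\alpha,\beta}(0,\lambda,h)=p_{\alpha,\beta}\cosh(\lambda\xi_{\alpha,\beta})-\tfrac12e^{-\lambda\xi_{\alpha,\beta}}q_{\alpha,\beta}, \tag{3.1}
$$

where $q_{\alpha,\beta}=\mathbb E[1-e^{-2\lambda h\eta};E_{\alpha,\beta}]\ge0$.

PROOF OF PROPOSITION 1.1. Fix $\lambda>0$. The function $\rho(0,\lambda,\cdot)$ is continuous and strictly decreasing.

At $h=0$ we have $B\ge p$ entrywise, and $B\ne p$ because $\xi\not\equiv0$ for $\omega\in\mathcal T$. So $\rho(0,\lambda,0)>1$.

On $E_{\alpha,\beta}$ the number $\xi_{\alpha,\beta}$ is a sum of $\eta$ charges, so that

$$
\xi_{\alpha,\beta}+\eta\ge0\quad\text{on }E_{\alpha,\beta}. \tag{3.2}
$$

Hence $A(0,\lambda,1)\le p$. The inequality is strict on the diagonal, where $\xi$ vanishes, and so $\rho(0,\lambda,1)<1$.

The equation

$$
\rho(0,\lambda,h_c(\lambda))=1 \tag{3.3}
$$

therefore has a unique solution $h_c(\lambda)$, which lies in $(0,1)$. Set $h_c(0)=0$. Since $\phi_\omega(0,\cdot)=0$, we obtain $\mathcal L=\{h<h_c(\lambda)\}$.

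If $\lambda_n\to\lambda>0$, every limit point of $h_c(\lambda_n)$ solves (3.3), so $h_c$ is continuous on $(0,\infty)$. Finally, $\phi_\omega(\cdot,h)$ is convex as a limit of convex functions, is nonnegative, and vanishes at $0$. It is thus nondecreasing, and then so is $h_c$. $\square$

## 4. Weak and strong coupling: the proof of Theorem 1.3.

4.1. *Weak coupling.* Take $h=h_c(\lambda)$. Let $v$ be the positive vector with $Bv=v$ and $\sum_\alpha v_\alpha=T$. Sum the equations $Bv=v$ over $\alpha$. Since the columns of $p$ sum to one, (3.1) gives the exact identity

$$
\sum_{\alpha,\beta}p_{\alpha,\beta}\big(\cosh(\lambda\xi_{\alpha,\beta})-1\big)v_\beta=\frac12\sum_{\alpha,\beta}e^{-\lambda\xi_{\alpha,\beta}}q_{\alpha,\beta}\,v_\beta. \tag{4.1}
$$

Let $\lambda\searrow0$. Since $h<1$, we have $B\to p$. Every limit point of $v$ is then fixed by $p$, hence constant, so $v_\beta\to1$ for each $\beta$.

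The classical formula $\mathbb E[s^\eta]=1-\sqrt{1-s^2}$, $0\le s\le1$ ([5], Chapter XI), gives

$$
\sum_{\alpha,\beta}q_{\alpha,\beta}=T\sqrt{1-e^{-4\lambda h}}=2T\sqrt{\lambda h}\,(1+o(1)).
$$

All terms in (4.1) are nonnegative, so that identity becomes

$$
\frac{\lambda^2}2\sum_{\alpha,\beta}p_{\alpha,\beta}\,\xi_{\alpha,\beta}^2=T\sqrt{\lambda h_c(\lambda)}\,(1+o(1)).
$$

Squaring yields (1.4).

4.2. *Strong coupling.* Fix $M\ge0$ and let $\lambda>M$. Then

$$
A_{\alpha,\beta}(0,\lambda,1-M/\lambda)=\tfrac12p_{\alpha,\beta}+\tfrac12\mathbb E\big[e^{2M\eta-2\lambda(\xi_{\alpha,\beta}+\eta)};E_{\alpha,\beta}\big].
$$

By (3.2) the integrand is at most $e^{-2M\xi_{\alpha,\beta}}$. As $\lambda\nearrow\infty$, dominated convergence shows that these entries tend to

$$
\widehat A_{\alpha,\beta}(M)=\tfrac12p_{\alpha,\beta}+\tfrac12e^{-2M\xi_{\alpha,\beta}}\,\mathbb P(\eta=-\xi_{\alpha,\beta},\,E_{\alpha,\beta}).
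$$

Let $\hat\rho(M)$ be the Perron–Frobenius eigenvalue of $\widehat A(M)$. We have $\widehat A(0)\le p$, with strict inequality on the diagonal, so $\hat\rho(0)<1$.

Every entry of $\widehat A(M)$ is continuous and nondecreasing in $M$, since the last probability vanishes unless $\xi_{\alpha,\beta}<0$. As $\omega\in\mathcal T$ is centered, there is a $k$ with $\omega_{2k-1}=\omega_{2k}=-1$. If $\alpha$ and $\beta$ are the classes of $k-1$ and $k$, then $\widehat A_{\alpha,\beta}(M)=\frac12p_{\alpha,\beta}+\frac14e^{4M}$. Thus $\hat\rho$ is continuous and strictly increasing. It is also unbounded, because multiplying rows $\alpha$ and $\beta$ of the eigenvector equation gives

$$
\hat\rho(M)^2\ge\widehat A_{\alpha,\beta}(M)\widehat A_{\beta,\alpha}(M)\ge\tfrac18\,p_{\beta,\alpha}\,e^{4M}.
$$

There is therefore a unique $M_\omega>0$ with $\hat\rho(M_\omega)=1$. If $M<M_\omega$, then for all large $\lambda$ we have $\rho(0,\lambda,1-M/\lambda)<1$, that is, $h_c(\lambda)<1-M/\lambda$. If $M>M_\omega$, both inequalities are reversed. This gives (1.5), and completes the proofs of Theorem 1.3 and Proposition 1.1. $\square$

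## 5. The variational formula.

This section is not needed for the other results. Its computation is that of [2], Lemma 2.2, which we need at only one value of $b$.

PROOF OF PROPOSITION 1.4. Take $b=\tilde b$, $\rho$ and $v$ as in (2.3). For $x/2\in\beta-\alpha$ put

$$
\Gamma(\alpha,\beta,x)=K(x)\,w_\alpha(x)\,e^{-bx}\,v_\beta/v_\alpha,
$$

so that $\sum_{\beta,x}\Gamma(\alpha,\beta,x)=\rho\le1$. Let $\mu\in\mathcal P$ with $\ell(\mu)<\infty$. Since $\mu_1=\mu_2$, the function $\log(v_\beta/v_\alpha)$ has $\mu$-mean zero. Jensen's inequality then gives

$$
Q(\mu)-b\,\ell(\mu)=\sum_{\alpha,\beta,x}\mu(\alpha,\beta,x)\log\frac{\mu_1(\alpha)\Gamma(\alpha,\beta,x)}{\mu(\alpha,\beta,x)}\le\log\rho\le0. \tag{5.1}
$$

Hence $tQ(\mu)\le b$ whenever $\ell(\mu)\le1/t$.

If $b>0$, the matrix $\sum_x\Gamma(\cdot,\cdot,x)$ is stochastic. Let $\pi$ be its invariant law. The measure $\mu(\alpha,\beta,x)=\pi(\alpha)\Gamma(\alpha,\beta,x)$ belongs to $\mathcal P$, has $\ell(\mu)<\infty$, and makes the sum in (5.1) vanish. So the value $b$ is attained at $t=1/\ell(\mu)$.

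If $b=0$, let $\mu$ be uniform on the $T$ points $(\alpha,\alpha+1,2)$. Then $Q(\mu)$ and $\ell(\mu)$ are finite, and $tQ(\mu)\to0$ as $t\searrow0$.

In both cases the supremum equals $\tilde b$, which is $\phi_\omega(\lambda,h)$ by Theorem 1.2. $\square$
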